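# One cone inequality for the Ercole–Pereira theorem on Sobolev extremals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ercole and Pereira described the extremals of the embedding $W_0^{1,p}(\Omega)\subset L^\infty(\Omega)$, $p>N$, and their limits as $p\to\infty$. We give a short, self-contained proof that uses no theory of $p$-harmonic or $\infty$-harmonic functions. Cutting an extremal with a cone and applying Morrey's inequality gives a single estimate, which survives at $p=\infty$. It yields strict positivity, uniqueness of the maximum point, and the limit equation. No regularity of $\partial\Omega$ is needed.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded, open and connected. Functions on $\Omega$ are extended by zero. Put $\rho(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$ and $R=\max\rho$. For $N<p<\infty$ and $1\le q<\infty$, let
$$
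\lambda_q=\inf_{0\ne v\in W_0^{1,p}(\Omega)}\frac{\|\nabla v\|_p^p}{\|v\|_q^p},
\qquad
\Lambda_p=\inf_{0\ne v\in W_0^{1,p}(\Omega)}\frac{\|\nabla v\|_p^p}{\|v\|_\infty^p}.
$$
Let $w_q\ge0$ be any minimizer for $\lambda_q$ with $\|w_q\|_q=1$. An *extremal* is a function $u\in W_0^{1,p}(\Omega)$ with $\|u\|_\infty=1$ and $\|\nabla u\|_p^p=\Lambda_p$.

Write $\Delta_\infty\varphi=D^2\varphi\,\nabla\varphi\cdot\nabla\varphi$. A continuous function $u$ solves $\Delta_\infty u=0$ in the *viscosity sense* if, for both $v=u$ and $v=-u$, we have $\Delta_\infty\varphi(x)\ge0$ whenever $\varphi\in C^2$, $\varphi\ge v$ near $x$, and $\varphi(x)=v(x)$.

**Theorem.**

1. As $q\to\infty$, $\lambda_q\to\Lambda_p$. Every sequence $q_n\to\infty$ has a subsequence along which $w_{q_n}$ converges, uniformly and in $W_0^{1,p}(\Omega)$, to a positive extremal.

2. Every extremal $u$ is strictly positive or strictly negative in $\Omega$. The function $|u|$ has exactly one maximum point $x_p$, and $-\Delta_pu=u(x_p)\Lambda_p\delta_{x_p}$. That is,
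$$
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\phi=\Lambda_p\,u(x_p)\phi(x_p)\qquad\text{for all }\phi\in W_0^{1,p}(\Omega).
$$

3. As $p\to\infty$, $\Lambda_p^{1/p}\to1/R$. Let $u_p$ be any positive extremals, with maximum points $x_p$. Every sequence $p_n\to\infty$ has a subsequence along which $x_{p_n}\to x_*$ and $u_{p_n}\to u_\infty$, uniformly and weakly in $W_0^{1,s}(\Omega)$ for all $1<s<\infty$. The limit is Lipschitz, vanishes on $\partial\Omega$, and satisfies
$$
\rho(x_*)=R,\qquad u_\infty(x_*)=1,\qquad \|\nabla u_\infty\|_\infty=1/R,\qquad u_\infty\le\rho/R.
$$
In $\Omega\setminus\{x_*\}$ we have $0<u_\infty<1$, and $\Delta_\infty u_\infty=0$ in the viscosity sense.

4. The following are equivalent:
   - (a) $u_\infty=\rho/R$;
   - (b) $\rho$ has exactly one maximum point, and every other point of $\Omega$ has exactly one nearest boundary point;
   - (c) $\Omega$ is a ball.

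For smooth $\Omega$, and apart from 4(c), this is the main result of Ercole and Pereira [EP]. It contains every assertion in their abstract; see their Theorems 2.1, 2.3, 2.5, 3.2, 3.3, 3.11, 3.13 and 3.14. Two side statements of [EP], on strong convergence and on regularity, are treated in Section 5.

## 2. Earlier proofs and what is new

Parts of the theorem have since been reproved or extended. Hynd and Lindgren [HL] obtained the equation in part 2 by differentiating the supremum norm. Brasco, Briani and Prinari [BBP, Appendix A] obtained it from a direct first variation. Brasco, Prinari and Zagati [BPZ] extended the limits of the constants to general open sets. Ercole and Pereira [EP2] treated a prescribed pole.

Part 1 and the equation in part 2 thus already have short proofs, and I claim no novelty for those steps. The other assertions have rested on separate tools:

| Assertion | Tool used previously |
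|---|---|
| Strict sign of $u_p$ | Strong minimum principle for $\Delta_p$ [EP, HL, EP2] |
| Limit of $\Lambda_p^{1/p}$ and sharp Lipschitz bound | Weak compactness in every $W^{1,s}$, followed by $s\to\infty$ [EP, EP2] |
| $\Delta_\infty u_\infty=0$ | Weak solutions are viscosity solutions, plus stability of touching points [EP, EP2] |
| $u_\infty>0$ | The Lindqvist–Manfredi Harnack inequality [EP, EP2] |
| Unique maximum point of $u_\infty$ | Jensen's comparison theorem [EP, EP2] |
| Part 4 | Jensen's theorem and the description of where $\rho$ is $\infty$-harmonic [EP] |

Another way to pass to $p=\infty$ is comparison with the functions $|x|^{(p-N)/(p-1)}$, as in Bungert [Bu]. This needs the comparison principle for $\Delta_p$ and its radial solution, and leaves the limit of $\Lambda_p^{1/p}$ to a separate argument.

**What is new** is a proof that uses none of these tools. Morrey's inequality is needed anyway to pose the problem. We prove it with an explicit constant tending to $1$, and it then gives both the limit of $\Lambda_p^{1/p}$ and the cone inequality $(C_p)$ below. That inequality handles finite and infinite $p$ together. The Euler–Lagrange equation is a conclusion of the proof and is never used in it. We also remove the smoothness assumption and identify the domains in part 4 as balls.

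Several ingredients are classical.

- The averaging in Lemma 1 is the textbook proof of Morrey's inequality [Br, Theorem 9.12], run on a smaller set. That the optimal constant tends to $1$ was proved by compactness in [BPZ, Section 4].
- Comparing energies after truncation is the usual way to show that limits of $p$-harmonic functions are absolutely minimizing; see [BDM, L].
- The inequality $(C_\infty)$, and the fact that it implies the viscosity inequality, are due to Crandall, Evans and Gariepy [CEG]. We prove the implication directly.

Besides calculus, Hölder's inequality and Arzelà–Ascoli, the proof uses only the following textbook facts, for bounded open $D$ and $1<p<\infty$:

- If $f\in W^{1,p}(D)$, then $f^+\in W^{1,p}(D)$ and $\nabla f^+=\mathbf 1_{\{f>0\}}\nabla f$.
- A function in $W^{1,p}(D)\cap C(\overline D)$ that vanishes on $\partial D$ belongs to $W_0^{1,p}(D)$.
- Bounded sequences in $W_0^{1,p}(D)$ have weakly convergent subsequences. The norm $\|\nabla f\|_p$ is weakly lower semicontinuous, and weak convergence with convergence of these norms is strong convergence.

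## 3. The cone inequality

Let $\omega$ be the volume of the unit ball, and put
$$
k_p=\frac{p+2}{p-N}\,p^{N/p},\qquad k_\infty=\lim_{p\to\infty}k_p=1.
$$

**Lemma 1 (Morrey's inequality).** Let $D$ be bounded and open, and let $N<p<\infty$. Every $f\in W_0^{1,p}(D)$ has a continuous representative on $\mathbb R^N$, vanishing outside $D$, and
$$
|f(x)-f(z)|\le k_p\,\omega^{-1/p}\,|x-z|^{1-N/p}\,\|\nabla f\|_p .
$$

*Proof.* First let $f\in C_c^\infty(D)$ and $d=|x-z|>0$. Let $E$ be the ball of radius $d/p$ centred at $(x+z)/2$, and let $f_E$ be the mean of $f$ over $E$. Integrate along the segments from $x$ to the points $y\in E$:
$$
|f(x)-f_E|\le\Big(\frac d2+\frac dp\Big)\int_0^1\frac1{|E|}\int_E|\nabla f(x+t(y-x))|\,dy\,dt .
$$
The inner mean is the mean of $|\nabla f|$ over a ball of volume $t^N|E|$. By Hölder's inequality it is at most $(t^N|E|)^{-1/p}\|\nabla f\|_p$. Hence
$$
|f(x)-f_E|\le\frac d2\,\frac{p+2}{p-N}\,|E|^{-1/p}\|\nabla f\|_p .
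$$
Add the same bound for $z$ and insert $|E|=\omega(d/p)^N$ to get the inequality. Taking $z\notin D$ shows that $W^{1,p}$-Cauchy sequences in $C_c^\infty(D)$ converge uniformly, so the general case follows by density. ∎

In particular $\Lambda_p>0$, and every bounded sequence in $W_0^{1,p}(\Omega)$ has a subsequence that converges weakly and uniformly. The minimizers $w_q$ therefore exist.

For $N<p\le\infty$, say that a continuous function $v$ *satisfies $(C_p)$* in an open set $U$ if
$$
v(x)-v(z)\le k_p\Big(\frac{|x-z|}{r}\Big)^{1-N/p}\Big(\max_{\overline B_r(z)}v-v(z)\Big)
\qquad\text{whenever }x\in\overline B_r(z)\subset U. \tag{$C_p$}
$$

**Lemma 2.** Let $u$ be an extremal and let $|u(a)|=1$. Then $u$ and $-u$ satisfy $(C_p)$ in $\Omega\setminus\{a\}$.

*Proof.* Let $v=\pm u$ and $B=B_r(z)$, with $\overline B\subset\Omega\setminus\{a\}$. Let $c$ be a Lipschitz function with $c\ge v$ on $\partial B$. Replace $v$ by $\min(v,c)$ in $B$; this subtracts $(v-c)^+\in W_0^{1,p}(B)$. The new function still has modulus $1$ at $a$, so its energy is at least $\Lambda_p=\|\nabla v\|_p^p$. Since
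$$
|\nabla\min(v,c)|^p+|\nabla\max(v,c)|^p=|\nabla v|^p+|\nabla c|^p\quad\text{a.e.},
$$
it follows that
$$
\|\nabla\max(v,c)\|_{L^p(B)}\le\|\nabla c\|_{L^p(B)}. \tag{1}
$$

Now let $M=\max_{\overline B}v$ and $b=(M-v(z))/r$. Take the cone $c(y)=v(z)+b|y-z|$, which equals $M$ on $\partial B$. Then $f=\max(v,c)-M$ belongs to $W_0^{1,p}(B)$, and (1) says that $\|\nabla f\|_{L^p(B)}\le b(\omega r^N)^{1/p}$. Since $c(z)=v(z)$, Lemma 1 gives
$$
v(x)-v(z)\le f(x)-f(z)\le k_p\,|x-z|^{1-N/p}\,r^{N/p}\,b .
$$
This is $(C_p)$. ∎

**Lemma 3.** Let $N<p\le\infty$ and $a\in\Omega$. Let $u\in C(\overline\Omega)$, with $u=0$ on $\partial\Omega$ and $u(a)=1$. Suppose that $u$ and $-u$ satisfy $(C_p)$ in $U=\Omega\setminus\{a\}$. Then $0<u<1$ in $U$. If $p=\infty$, then also $\Delta_\infty u=0$ in $U$ in the viscosity sense.

*Proof.* Let $v=\pm u$, and suppose that $v$ attains $m=\max_{\overline\Omega}v$ at a point $x\in U$. Fix $r$ with $\overline B_{2r}(x)\subset U$. For $z$ close to $x$, $(C_p)$ gives
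$$
m-v(z)\le\tfrac12\,(m-v(z)),
$$
so $v(z)=m$. Thus $U\cap\{v=m\}$ is open and closed in $U$, which is connected because $N\ge2$. By continuity $u$ is constant on $\overline\Omega$, a contradiction. Hence $u$ attains its maximum and minimum only on $\partial\Omega\cup\{a\}$, and so $0<u<1$ in $U$.

Now let $p=\infty$, and let $\varphi\in C^2$ touch $v$ from above at a point of $U$, which we take as the origin. If $\nabla\varphi(0)=0$, there is nothing to prove. Otherwise write $\nabla\varphi(0)=\gamma e$ with $\gamma>0$ and $|e|=1$, and let $H=D^2\varphi(0)$.

For small $t>0$, apply $(C_\infty)$ with $x=0$, $z=-te$ and $r=2t$. It gives a vector $w=w_t$ with $|w+e|\le2$ and $2v(0)\le v(-te)+v(tw)$. The same inequality then holds for $\varphi$, and Taylor's formula yields
$$
\frac{2\gamma}{t}\,(1-e\cdot w)\le He\cdot e+Hw\cdot w+o(1)\qquad(t\to0).
$$
The right side is bounded, and
$$
4(1-e\cdot w)\ge|w+e|^2-4\,e\cdot w=|w-e|^2 .
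$$
So the left side is nonnegative and $w\to e$. In the limit $He\cdot e\ge0$, that is, $\Delta_\infty\varphi(0)\ge0$. ∎

## 4. Proof of the theorem

**Part 1.** Since $\|v\|_q\to\|v\|_\infty$ for each $v$, we have $\limsup\lambda_q\le\Lambda_p$. So any sequence $q_n\to\infty$ has a subsequence along which $w_{q_n}\to w\ge0$ weakly and uniformly. From $1\le|\Omega|^{1/q}\|w_q\|_\infty$ we get $\|w\|_\infty\ge1$. Therefore
$$
\Lambda_p\le\Lambda_p\|w\|_\infty^p\le\|\nabla w\|_p^p\le\liminf\lambda_{q_n}\le\limsup\lambda_{q_n}\le\Lambda_p .
$$
Equality holds throughout, so $w$ is an extremal and the convergence is strong. As the original sequence was arbitrary, $\lambda_q\to\Lambda_p$. Positivity of $w$ follows from part 2.

**Part 2.** Choose $x_p$ with $|u(x_p)|=1$. Replacing $u$ by $-u$ if necessary, assume $u(x_p)=1$. Lemmas 2 and 3 give $0<u<1$ in $\Omega\setminus\{x_p\}$. For $\phi\in W_0^{1,p}(\Omega)$, the differentiable function
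$$
t\mapsto\|\nabla(u+t\phi)\|_p^p-\Lambda_p|1+t\phi(x_p)|^p
$$
is nonnegative and vanishes at $t=0$. Its derivative there is zero, which is the stated equation.

**Part 3.** By Lemma 1,
$$
|u_p(x)-u_p(z)|\le k_p\,\omega^{-1/p}\Lambda_p^{1/p}\,|x-z|^{1-N/p}. \tag{2}
$$
Take $x=x_p$ and let $z$ be a nearest boundary point, so that $|x-z|\le R$. This gives the lower bound below; the test function $\rho$ gives the upper bound:
$$
\frac{(\omega R^N)^{1/p}}{k_p}\le R\,\Lambda_p^{1/p}\le|\Omega|^{1/p}.
$$
Hence $\Lambda_p^{1/p}\to1/R$.

By (2) and Arzelà–Ascoli, along a subsequence $u_{p_n}\to u_\infty$ uniformly and $x_{p_n}\to x_*$. The convergence is also weak in $W_0^{1,s}(\Omega)$, because Hölder's inequality gives $\|\nabla u_p\|_s\le|\Omega|^{1/s}/R$ for $p\ge s$.

By (2), $u_\infty$ is $1/R$-Lipschitz on $\mathbb R^N$. It vanishes outside $\Omega$, so $u_\infty\le\rho/R$. Since $u_\infty(x_*)=1$, it follows that $\rho(x_*)=R$ and that the Lipschitz constant $\|\nabla u_\infty\|_\infty$ is exactly $1/R$.

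A closed ball in $\Omega\setminus\{x_*\}$ misses $x_{p_n}$ for large $n$. Letting $n\to\infty$ in Lemma 2 shows that $\pm u_\infty$ satisfy $(C_\infty)$ in $\Omega\setminus\{x_*\}$. Lemma 3 gives the remaining assertions.

**Part 4.** If $\Omega$ is a ball, then (b) holds and $x_*$ is the centre. The Lipschitz bound gives $u_\infty(x)\ge1-|x-x_*|/R=\rho(x)/R$ in $\Omega$, so (a) holds too.

Conversely, we first show that each of (a) and (b) implies
$$
\limsup_{w\to y}\frac{\rho(w)-\rho(y)}{|w-y|}\ge1\qquad\text{for every }y\in\Omega\setminus\{x_*\}. \tag{3}
$$
Let $y_0$ be a boundary point nearest to $y$, and put $e=(y-y_0)/|y-y_0|$.

Under (a), $\rho$ satisfies $(C_\infty)$ in $\Omega\setminus\{x_*\}$. Apply it with $x=y$ and $z=y-te$, for which $\rho(y)-\rho(z)=t$. Divide by $t$ and let $t\downarrow0$. This gives $\max_{\overline B_r(y)}\rho\ge\rho(y)+r$ for all small $r$, and hence (3).

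Under (b), let $y_t$ be a boundary point nearest to $y+te$. By compactness and the uniqueness of $y_0$, we have $y_t\to y_0$ as $t\downarrow0$. Then (3) follows from
$$
\rho(y+te)-\rho(y)\ge|y+te-y_t|-|y-y_t|\ge t\,e\cdot\frac{y-y_t}{|y-y_t|}=t+o(t).
$$

Now assume (3), and fix $x\in\Omega$ and $0<\theta<1$. The maximum of $y\mapsto\rho(y)-\theta|y-x|$ over $\overline\Omega$ is at least $\rho(x)>0$, so it is attained in $\Omega$. By (3) it can only be attained at $x_*$. Thus $\theta|x-x_*|\le R-\rho(x)$. Letting $\theta\to1$ gives $\Omega\subset B_R(x_*)$. The reverse inclusion holds because $\rho(x_*)=R$. ∎

Part 4 corrects the remark after Theorem 3.14 of [EP] that ellipses satisfy (b).

## 5. Two addenda

Neither addendum is used above.

**Strong convergence.** The introduction of [EP] announces that $u_{p_n}\to u_\infty$ strongly in $W_0^{1,s}(\Omega)$, although Theorem 3.3 there proves only weak convergence. Inequality (1) gives the strong statement for all $1<s<\infty$. For local strong convergence of $p$-harmonic gradients in the plane, see [LL, Section 3].

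Let $u_\infty$ be differentiable at $z\in\Omega\setminus\{x_*\}$, with tangent affine function $\ell$, and let $\varepsilon>0$. For each small $r$ and all sufficiently large $n$, we have $|u_{p_n}-\ell|<\varepsilon r$ on $\overline B_r(z)$, and this ball misses $x_{p_n}$. The function
$$
c(y)=\ell(y)+\varepsilon(4|y-z|-3r)
$$
then lies above $u_{p_n}$ on $\partial B_r(z)$ and below it on $B_{r/2}(z)$. By (1) and Hölder's inequality,
$$
\Big(\frac1{|B_{r/2}|}\int_{B_{r/2}(z)}|\nabla u_{p_n}|^s\Big)^{1/s}\le2^{N/p_n}\big(|\nabla u_\infty(z)|+4\varepsilon\big).
$$
The functions $|\nabla u_{p_n}|^s$ are bounded in $L^2(\Omega)$ for $p_n\ge2s$. By the last estimate and the differentiation theorems of Rademacher and Lebesgue, each of their weak subsequential limits is at most $|\nabla u_\infty|^s$ almost everywhere. Hence $\limsup\|\nabla u_{p_n}\|_s\le\|\nabla u_\infty\|_s$, and the weak convergence is strong.

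**Regularity.** For smooth $\Omega$, Theorem 2.5(iv) of [EP] records that an extremal $u$ is $C^{1,\alpha}$ on the closure of $\{0<|u|<t\}$, for each $0<t<1$ and some $\alpha=\alpha(t)$. Here, as there, this is an application of general regularity theory, and I claim no simplification of that theory.

Bounded weak solutions of $\Delta_pu=0$ have locally Hölder continuous gradients [D]. The gradient is Hölder continuous up to the boundary if the domain is bounded and both it and the boundary values are $C^{1,\beta}$ for some $\beta>0$ [Li, Theorem 1]. Choose a closed ball $K\subset\{|u|>t\}$ centred at $x_p$. By part 2 and the first result, $u$ is $C^{1,\beta}$ near $\partial K$. The second result then applies in the smooth domain $\Omega\setminus K$, which contains $\{0<|u|<t\}$.
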